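\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,lmodern,enumitem,hyperref}

\renewcommand{\thepart}{\Roman{part}}
\newtheorem{thm}{Theorem}[part]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{definition*}{Definition}
\numberwithin{section}{part}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\sa}{\mathrm{sa}}
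\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{med}

\title[No Borel characterization of lattices and $C^*$-algebras]
{Banach lattices and $C^*$-algebras have no Borel isometric characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H05, 46B04 (primary), 46B42, 46B25, 46L05 (secondary)}
\keywords{complete analytic set, Banach lattice, $C^*$-algebra, $C(K)$ space, $L_1$-predual, Choquet simplex}

\begin{document}

\begin{abstract}
We prove that being linearly isometric to a Banach lattice, and being linearly isometric to a $C^*$-algebra, are complete analytic properties of a separable Banach space. Thus neither class can be characterized by countably many Borel conditions on the norm. The same holds for the spaces $C_0(L)$ with $L$ locally compact, and for the real spaces which admit a complex structure.

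In contrast, the spaces isometric to $C(K)$ with $K$ compact form a $\bPi^0_3$-complete class. This answers a question of C\'uth, Dole\v zal, Kurka and Rondo\v s. More generally, we determine the exact complexity of every class in the Lindenstrauss--Wulbert classification of $L_1$-preduals.
\end{abstract}

\maketitle

\section*{Introduction}

An old problem of the isometric theory of Banach spaces is to decide, from the norm alone, whether a space carries some additional structure. The model solution is the parallelogram law. For spaces of continuous functions and their relatives, the problem was studied systematically by Lindenstrauss and Wulbert \cite{LW}; see also \cite{Lacey}. For $C^*$-algebras it is closely related to the description of their state spaces \cite{AHS,NR}. Many of the known answers postulate a new object, such as an order or a global orientation, and one would like to know whether this can be avoided. The aim of this paper is to show that for Banach lattices and for $C^*$-algebras it cannot, while for $C(K)$ spaces it can.

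Descriptive set theory makes the problem precise. We use the coding of \cite{CDDK1}, a topological refinement of the approach of Bossard \cite{Bossard}.

\begin{definition*}
Let $V$ be the $\Q$-vector space of finitely supported rational sequences, and let $\PP\subseteq\R^V$ be the Polish space of pseudonorms on $V$. Each $\mu\in\PP$ determines a separable Banach space $X_\mu$ by separation and completion. We write $\PP_\infty$ for the set of $\mu$ with $\dim X_\mu=\infty$, and $\B$ for the set of $\mu$ which extend to a norm on $c_{00}$. Both are Polish spaces. The \emph{complexity of a class} of Banach spaces is that of the set of $\mu$ for which $X_\mu$ is linearly isometric to a member of the class. Complex spaces are coded in the same way, with $\Q+i\Q$ in place of $\Q$.
\end{definition*}

Any condition built from norms of linear combinations by suprema and infima over vectors and by countable logical operations defines a Borel class. The isometry class of a single space is always Borel, and its exact complexity has been computed for many classical spaces \cite{CDDK2}. C\'uth, Dole\v zal, Kurka and Rondo\v s \cite{CDKR} did this for every $C(K)$ with $K$ countable. They also proved that the spaces $C(K)$ with $K$ zero-dimensional form a $\bPi^0_3$-complete class. Their paper ends with the question whether the class of \emph{all} $C(K)$ spaces is Borel.

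We recall the other classes considered in \cite{LW}. Here $K$ is compact, $L$ is locally compact and $S$ is a Choquet simplex.
\begin{itemize}
\item $C_\sigma(K)$ is the space of $x\in C(K)$ with $x\circ\sigma=-x$, where $\sigma$ is a continuous involution of $K$. It is denoted $C_\Sigma(K)$ if $\sigma$ has no fixed point.
\item A \emph{$G$-space} is a subspace of $C(K)$ defined by a family of relations $x(s)=\lambda x(t)$. An \emph{$M$-space} is a closed sublattice of $C(K)$.
\item $A(S)$ is the space of continuous affine functions on $S$, and $A_0(S)$ is the subspace of those vanishing at a given extreme point.
\end{itemize}
All these spaces, as well as $C_0(L)$, are $L_1$-preduals. Our main result is the following.

\begin{thmx}\label{thm:A}
Each of the following classes is complete analytic, and hence not Borel, both in $\PP_\infty$ and in $\B$:
\begin{enumerate}[label=(\roman*)]
\item\label{A:lat} real Banach lattices;
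\item\label{A:c0} $C_0(L)$ spaces, $M$-spaces, and $A_0(S)$ spaces;
\item\label{A:cstar} $C^*$-algebras and unital $C^*$-algebras in the complex coding, and the self-adjoint parts of such algebras in the real coding;
\item\label{A:cx} real Banach spaces underlying complex Banach spaces.
\end{enumerate}
\end{thmx}

In particular, given countably many isometry-invariant Borel properties, some space which is not isometric to a Banach lattice agrees on all of them with a space $C_0(L)$ (Corollary~\ref{cor:indist}). It also follows that orientability in the theorem of Alfsen, Hanche-Olsen and Shultz \cite{AHS} cannot be replaced by any Borel condition (Corollary~\ref{cor:states}).

The remaining classes behave differently. Our second result answers the question from \cite{CDKR} affirmatively.

\begin{thmx}\label{thm:B}
The following holds both in $\PP_\infty$ and in $\B$.
\begin{enumerate}[label=(\roman*)]
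\item The classes of $C(K)$ spaces, $C_\Sigma(K)$ spaces, $C_\sigma(K)$ spaces and $G$-spaces are $\bPi^0_3$-complete.
\item The class of $A(S)$ spaces is $\bSigma^0_4$-complete.
\end{enumerate}
\end{thmx}

The class of all $L_1$-preduals is known to be $G_\delta$ \cite{CDDK2}. So the nine classes of \cite{LW} are distributed as follows.
\begin{center}
\begin{tabular}{l|l}
$L_1$-preduals & $\bPi^0_2$\\
$C(K)$, $C_\Sigma(K)$, $C_\sigma(K)$, $G$-spaces & $\bPi^0_3$-complete\\
$A(S)$ & $\bSigma^0_4$-complete\\
$C_0(L)$, $M$-spaces, $A_0(S)$ & $\bSigma^1_1$-complete
\end{tabular}
\end{center}

Let us compare this with earlier work. Kurka \cite{Kurka} proved that the spaces \emph{isomorphic} to a $C(K)$ space form a non-Borel class. The isometric obstruction is of another kind: the spaces which witness Theorem~\ref{thm:A}\ref{A:lat} and \ref{A:c0} are all $C_\sigma(K)$ spaces isomorphic to $C[0,1]$. The first-order theory of $C_\sigma(K)$ spaces was studied in \cite{HHM}. Niwi\'nski \cite{Niw} investigates codings of Banach lattices in which the order is part of the code; there the $M$-spaces form a closed set. Likewise, unital $C^*$-algebras do have metric characterizations when the matrix norms are given \cite{BN}.

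The construction behind Theorem~\ref{thm:A} is short. We take a locally compact space $M$ with two marked points $p,q$, and the hyperplane
\[
\{x\in C_0(M)\colon x(p)=-x(q)\}.
\]
If a clopen set separates $p$ from $q$, a change of signs turns this hyperplane into a space $C_0(L)$. We show that, for suitable $M$, it otherwise admits no lattice order at all. The existence of such a clopen set is a Borel condition for compact $M$, but a complete analytic one for locally compact $M$.

Twisting by a sign or by transposition is the standard source of non-orientable examples. The complexity of connectedness was studied by Debs and Saint Raymond \cite{DSR}, and Lemma~\ref{lem:tree} is an elementary statement of that kind. Obstructions which vanish on all compact subsets are treated descriptively in \cite{BLP}.

Part~\ref{part1} contains the isometric results and uses no descriptive set theory. In Part~\ref{part2} we compute the complexities.

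\subsection*{Notation}
Spaces are real unless stated otherwise, and $X\equiv Y$ means that $X$ and $Y$ are linearly isometric. Dual balls carry the weak$^*$ topology. We put $E_X=\ext B_{X^*}$, so that $\|x\|=\max_{f\in E_X}f(x)$ for $x\in X$. We often use Milman's theorem in the following form: a closed symmetric norming subset of $B_{X^*}$ contains $E_X$. Evaluation at a point $m$ is denoted by $\delta_m$. We follow \cite{Kechris} for descriptive set theory and \cite{Schaefer} for Banach lattices.

\part{Isometric characterizations and obstructions}\label{part1}

In Section~\ref{sec:char} we put the descriptions of the classes from Theorem~\ref{thm:B} into a form suited to counting quantifiers. In Section~\ref{sec:twist} we introduce the twisted spaces and state the main result of this part, Theorem~\ref{thm:twist}. Its proof is completed in Sections~\ref{sec:lattice} and \ref{sec:products}.

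\section{Classes defined by pointwise operations}\label{sec:char}

Let $\varphi\colon\R^n\to\R$ be continuous. We say that $X$ is \emph{$\varphi$-closed} if for all $x_1,\dots,x_n\in X$ there is $u\in X$ such that
\[
f(u)=\varphi\big(f(x_1),\dots,f(x_n)\big),\qquad f\in E_X .
\]
We use the functions
\[
\kappa(s)=s^3\quad\text{and}\quad\gamma(s,t)=\max\{s,t,0\}+\min\{s,t,0\}.
\]
A vector $u\in X$ is \emph{unitary} if $|f(u)|=1$ for every $f\in E_X$.

The next proposition is classical in substance; see \cite{LW,FR,Lacey}. We include the proof because its exact form matters. The argument for (a) is the majority argument of Baker and Pixley \cite{BP}.

\begin{prop}\label{prop:char}
Let $X\ne\{0\}$ be a separable Banach space. Up to isometry,
\begin{enumerate}[label=(\alph*)]
\item $X$ is a $G$-space if and only if it is $\gamma$-closed;
\item $X$ is a $C_\sigma(K)$ space if and only if it is $\kappa$-closed;
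\item $X$ is a $C_\Sigma(K)$ space if and only if it is $\kappa$-closed and there are $a_1,\dots,a_n\in X$ with $\max_i|f(a_i)|\ge1$ for all $f\in E_X$;
\item $X$ is a $C(K)$ space if and only if it is $\kappa$-closed and there is $a\in X$ with $|f(a)|\ge1$ for all $f\in E_X$;
\item $X$ is an $A(S)$ space if and only if it is an $L_1$-predual containing a unitary vector.
\end{enumerate}
\end{prop}

\begin{proof}
For a subspace of $C(K)$, every extreme functional is an evaluation up to sign. Since $\kappa$ is odd and $\gamma(\lambda s,\lambda t)=\lambda\gamma(s,t)$ for all $\lambda\in\R$, the conditions are necessary. In (c) we also use that every point of $K$ has a neighbourhood on which some element of $C_\Sigma(K)$ does not vanish.

For sufficiency, let $D$ be the closure of $E_X$, a compact metrizable space. We regard $X$ as a closed subspace of $C(D)$ consisting of odd functions. If $X$ is $\varphi$-closed, then it is stable under the pointwise operation $\varphi$ on $D$.

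(a) The space $X$ is stable under the pointwise median, because
\[
\med(x,y,z)=x+y-z-\gamma(x-z,y-z).
\]
Let $w\in C(D)$ satisfy every relation $w(s)=\lambda w(t)$ which holds throughout $X$. We show that $w\in X$. By linear algebra in $\R^2$, at any two given points $w$ agrees with some element of $X$.

Fix $\ep>0$, and call $A\subseteq D$ \emph{good} if $|x-w|<\ep$ on $A$ for some $x\in X$. The sets $O\times O$ with $O$ open and good cover $D\times D$. By the Lebesgue number lemma there is a finite cover $U_1,\dots,U_k$ of $D$ with all $U_i\cup U_j$ good. Suppose that $l\geq3$ and that all unions of $l-1$ of these sets are good. Given $l$ of them, choose three approximants, omitting the first, the second and the third set respectively. At each point of the union at least two approximants are $\ep$-close to $w$, and hence so is their median. By induction, $D$ is good.

(b) By polarization, $xyz\in X$ for all $x,y,z\in X$. The products $xy$ separate the points of $D/\{\pm1\}$. By the Stone--Weierstrass theorem, $X$ is therefore a module over the algebra of all even continuous functions.

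Let $h\in C(D)$ be odd and let $\ep>0$. The compact set $\{|h|\ge\ep\}$ does not contain $0$, so there are $x_1,\dots,x_n\in X$ with $s:=\sum x_i^2\ge1$ on it. Then
\[
\frac{hs}{s+\ep}=\sum_{i=1}^n x_i\cdot\frac{hx_i}{s+\ep}\in X,
\]
and this function is within $\ep\max\{1,\|h\|\}$ of $h$. Thus $X=C_\sigma(D)$, where $\sigma f=-f$.

(c), (d) In (c) we have $0\notin D$, so $\sigma$ has no fixed point. In (d), $D$ is the disjoint union of $K=\{f\in D\colon f(a)\ge1\}$ and $-K$, so $X\equiv C(K)$.

(e) Let $u$ be unitary and put $S=\{f\in B_{X^*}\colon f(u)=1\}$. Then $E_X\subseteq S\cup(-S)$. Hence $X$ is isometric to a closed subspace of $A(S)$ which contains the constants and separates points, and this subspace is $A(S)$ itself. Finally, for a compact convex set $S$, the space $A(S)$ is an $L_1$-predual if and only if $S$ is a simplex \cite{Semadeni,Lacey}.
\end{proof}

\section{Twisted spaces}\label{sec:twist}

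\begin{definition}\label{def:twist}
Let $N$ be a closed subset of the strip $[0,1]\times[0,\infty)$ containing $(0,0)$ and $(1,0)$. We say that $N$ \emph{splits} if some clopen subset of $N$ contains exactly one of these two points.

Let $M=M_N$ be obtained from $N$ by attaching the cubes $Q_3=[0,1]^3$ and $Q_4=[0,1]^4$. The origin of $Q_3$ is identified with $(0,0)$, and the origin of $Q_4$ with $(1,0)$. Put $p=(1,1,1)\in Q_3$ and $q=(1,1,1,1)\in Q_4$. Let $L=L_N$ be the locally compact space obtained from $M$ by identifying $p$ with $q$. We define
\begin{align*}
X_N&=\{x\in C_0(M)\colon x(q)=-x(p)\},\\
Y_N&=\{y\in C(M\cup\{\infty\},\mathbb M_2)\colon y(q)=y(p)^{t},\ y(\infty)\in\C1\},\\
Z_N&=\{z\in C_0(M,\C)\colon z(q)=\overline{z(p)}\}.
\end{align*}
Here $\mathbb M_2$ is the $C^*$-algebra of complex $2\times2$ matrices, and $t$ denotes transposition. The space $Y_N$ is complex, while $X_N$, $(Y_N)_\sa$ and $Z_N$ are real.
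\end{definition}

The cubes are connected. So $N$ splits if and only if there is a continuous function
\begin{equation}\label{eq:chi}
\chi\colon M\to\{-1,1\}\quad\text{with}\quad\chi(q)=-\chi(p).
\end{equation}
We write $X_N^\circ$, $Y_N^\circ$, $Z_N^\circ$ for the \emph{untwisted} spaces, in which the values at $p$ and $q$ are required to be equal. Then $X_N^\circ=C_0(L)$, $Y_N^\circ$ is a unital $C^*$-algebra, and $Z_N^\circ=C_0(L,\C)$.

The space $X_N$ is stable under pointwise cubes, so it is a $C_\sigma(K)$ space by Proposition~\ref{prop:char}. It is isomorphic to $C[0,1]$ by Milutin's theorem.

\begin{thm}\label{thm:twist}
The following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{t:split} $N$ splits.
\item\label{t:c0} $X_N$ is isometric to a space $C_0(L')$.
\item\label{t:a0} $X_N$ is isometric to a space $A_0(S)$.
\item\label{t:lat} $X_N$ is isometric to a Banach lattice.
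\item\label{t:cstar} $Y_N$ is isometric to a $C^*$-algebra.
\item\label{t:sa} $(Y_N)_\sa$ is isometric to the self-adjoint part of a $C^*$-algebra.
\item\label{t:cx} $Z_N$ is isometric to the real space underlying a complex Banach space.
\end{enumerate}
If they hold, then $X_N$, $Y_N$, $(Y_N)_\sa$ and $Z_N$ are isometric to their untwisted versions.
\end{thm}

We begin with the dual ball of $X=X_N$, writing $E=E_X$. By Milman's theorem, $E\subseteq\{\pm\delta_m\colon m\in M\}$. Conversely, for each $m$ there is $x\in X$ with $x(m)=1$ whose modulus is less than $1$ at all other points of $L$. The face $\{f\in B_{X^*}\colon f(x)=1\}$ then has $\delta_m$ as its only extreme point. Thus
\[
\pi\colon\{-1,1\}\times M\to E,\qquad\pi(\ep,m)=\ep\delta_m,
\]
is onto. The only identifications it makes are $\pi(\ep,p)=\pi(-\ep,q)$.

The map $\pi$ is continuous, and it is proper because $\delta_m\to0$ as $m\to\infty$. So we may identify $E/\{\pm1\}$ with $L$, and we write $[f]\in L$ for the class of $f\in E$. Note also that pairwise non-proportional elements of $E$ are linearly independent.

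\begin{proof}[Proof of Theorem~\ref{thm:twist}, first part]
Let $\chi$ be as in \eqref{eq:chi}. On the set $\{\chi=-1\}$, replace the values of a function by their negatives, transposes or conjugates, respectively. This maps each twisted space isometrically onto its untwisted version. For $Y_N$, continuity at $\infty$ is preserved because transposition is an isometry fixing $\C1$.

Hence \ref{t:split} implies the last assertion, and with it \ref{t:c0}--\ref{t:cx}. For \ref{t:a0}, take as $S$ the simplex of probability measures on $L\cup\{\infty\}$. Clearly \ref{t:c0} implies \ref{t:lat}.

\ref{t:a0}$\Rightarrow$\ref{t:split}: Identify $X$ with the space of continuous affine functions on $S$ vanishing at $s_0\in\ext S$. Let $\Sigma\subseteq B_{X^*}$ be the compact set of evaluations at points of $S$. Then $E\subseteq\Sigma\cup(-\Sigma)$. If the evaluations at $s$ and $s'$ are opposite, then $(s+s')/2=s_0$, so $\Sigma\cap(-\Sigma)=\{0\}$. Therefore the condition $\chi(m)\delta_m\in\Sigma$ defines a continuous function $\chi\colon M\to\{-1,1\}$. Since $\delta_q=-\delta_p$, it satisfies \eqref{eq:chi}.
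\end{proof}

It remains to show that each of \ref{t:lat}--\ref{t:cx} implies \ref{t:split}.

\section{Lattice structures on \texorpdfstring{$X_N$}{XN}}\label{sec:lattice}

The preceding argument does not apply to lattices, because an extreme functional need not be positive or negative. The reason is the isometry between $\ell_1^2$ and $\ell_\infty^2$; compare \cite{LaceyWoj}. We shall see that an arbitrary lattice order folds one open part of $L$ onto another. The cubes were attached in order to keep the point $[\delta_p]$ away from this fold.

\begin{proof}[Proof of Theorem~\ref{thm:twist}, \ref{t:lat}$\Rightarrow$\ref{t:split}]
Suppose that $X=X_N$ is a Banach lattice for some order. Then $X^*$ is a Dedekind complete Banach lattice. Let $\HH$ be the weak$^*$ closed set of those $a\in X^*$ for which $a$ or $-a$ is a lattice homomorphism; it includes $0$.

We use two standard facts. A nonzero functional belongs to $\HH$ if and only if it is not a sum of two nonzero disjoint functionals. Linearly independent elements of $\HH$ are disjoint.

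\begin{claim}\label{cl:two}
Every $f\in E\setminus\HH$ is, uniquely up to order, a sum $a+b$ of linearly independent elements of $\HH$. Moreover, $a-b\in E\setminus\HH$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:two}]
For each band projection $P$ on $X^*$, the operator $2P-I$ is a surjective isometry, so it preserves $E$. Suppose that $f=f_1+f_2+f_3$ with nonzero pairwise disjoint summands. Then $f_1\pm f_2\pm f_3$ are four pairwise non-proportional elements of $E$ in a three-dimensional space, which is impossible.

Hence $f=a+b$, where $a,b$ are nonzero and disjoint, and neither can be split further. That is, $a,b\in\HH$. The only components of $f$ are $0,a,b,f$, which gives uniqueness. Finally, $a-b=(2P-I)f$ for the band projection $P$ generated by $a$, and $a-b\notin\HH$ because it splits.
\end{proof}

Let $W=\{[f]\colon f\in E\setminus\HH\}$, an open subset of $L$. By Claim~\ref{cl:two}, the formula $\tau[a+b]=[a-b]$ defines an involution $\tau$ of $W$ without fixed points. For every $f\in E$ we have $|f|\in E$, since $|f|=\pm f$ or $|f|=\pm a\pm b$.

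\begin{claim}\label{cl:cont}
The maps $\tau\colon W\to W$ and $E\ni f\mapsto|f|\in E$ are continuous.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cont}]
Let $f_n\to f$ in $E$. It suffices to obtain the required convergence along a subsequence. Write $f_n=a_n+b_n$ with disjoint $a_n,b_n\in\HH$, where $b_n=0$ if $f_n\in\HH$. These functionals have norm at most $1$. We may assume that $a_n\to a$, that $b_n\to b$, and that each of the two sequences has constant sign. Then $a,b\in\HH$, $f=a+b$, and $|f_n|\to|a|+|b|$.

If $a,b$ are linearly independent, then $|a|+|b|=|f|$. Moreover, $a_n-b_n\to a-b$, which represents $\tau[f]$. This case occurs whenever $[f]\in W$, so $\tau$ is continuous.

Otherwise $a$ and $b$ are multiples of $f$, and $|a|+|b|$ is a positive multiple of $|f|$. This functional lies in the compact set $E\cup\{0\}$, so it has norm one and equals $|f|$.
\end{proof}

Put $o=[\delta_p]=[\delta_q]$, and regard $Q_3$ and $Q_4$ as subsets of $L$. They meet exactly in $o$. The local dimension of $L$ is $4$ on $Q_4$, is $3$ on $Q_3\setminus\{o\}$, and is at most $2$ elsewhere. In particular, $o$ is the only point of local dimension $4$ which is a limit of points of local dimension $3$.

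Now $\tau$ is a homeomorphism of the open set $W$, so it preserves these local properties. If $o\in W$, it would fix $o$. Hence
\[
o\notin W,\qquad\tau(W\cap Q_3)\subseteq Q_3,\qquad\tau(W\cap Q_4)\subseteq Q_4 .
\]
For every $f\in E$, the point $[\,|f|\,]$ is either $[f]$ or $\tau[f]$. Consequently, for $m\in M\setminus\{p,q\}$ there are unique $\chi(m)\in\{-1,1\}$ and $\rho(m)\in M\setminus\{p,q\}$ with
\begin{equation}\label{eq:modulus}
|\delta_m|=\chi(m)\,\delta_{\rho(m)} .
\end{equation}
For $m\in\{p,q\}$ we have $\delta_m\in\HH$. We put $\rho(m)=m$ and again define $\chi(m)$ by \eqref{eq:modulus}. Then $\rho(Q_3)\subseteq Q_3$ and $\rho(Q_4)\subseteq Q_4$ in $M$.

We check that $\chi$ is continuous. Let $m_n\to m$. By Claim~\ref{cl:cont}, $\pi(\chi(m_n),\rho(m_n))\to|\delta_m|$. As $\pi$ is proper, the sequence $(\chi(m_n),\rho(m_n))$ is relatively compact, and its cluster points lie in $\pi^{-1}(|\delta_m|)$.

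If $m\notin\{p,q\}$, this fibre is the single point $(\chi(m),\rho(m))$. If $m=p$, then $m_n\in Q_3$ eventually, and so $\rho(m_n)\in Q_3$ eventually. Since $q\notin Q_3$, the only possible cluster point is $(\chi(p),p)$. The case $m=q$ is symmetric. Thus $\chi$ is continuous.

Finally,
\[
\chi(p)\delta_p=|\delta_p|=|\delta_q|=\chi(q)\delta_q=-\chi(q)\delta_p ,
\]
so $\chi$ satisfies \eqref{eq:chi}.
\end{proof}

\section{Products and complex structures}\label{sec:products}

The space $Y_N$ is closed and self-adjoint, contains $1$, and is stable under the Jordan product. Evaluation at each $m\in M$ maps it onto $\mathbb M_2$. We need three known results.
\begin{itemize}
\item Let two closed subspaces of $C^*$-algebras be stable under $a\mapsto aa^*a$. Then every complex-linear isometry of one onto the other preserves the triple product $\{a,b,c\}=\frac12(ab^*c+cb^*a)$ (Harris \cite{Harris}).
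\item Linearly isometric JB-algebras are Jordan isomorphic (Isidro and Rodr\'\i guez-Palacios \cite{IR}).
\item A Jordan homomorphism of an associative complex algebra onto $\mathbb M_2$ is multiplicative or anti-multiplicative (Herstein \cite{Herstein}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:twist}, \ref{t:cstar}$\Rightarrow$\ref{t:split} and \ref{t:sa}$\Rightarrow$\ref{t:split}]
We first find a Jordan isomorphism $\Phi$ of a $C^*$-algebra $A$ onto $Y_N$. Under \ref{t:sa}, it is the complexification of the Jordan isomorphism $A_\sa\to(Y_N)_\sa$ given by \cite{IR}.

Under \ref{t:cstar}, let $\Psi\colon A\to Y_N$ be a surjective isometry and put $u=\Psi^{-1}(1)$. By \cite{Harris}, $u$ is a partial isometry, and $uu^*a+au^*u=2a$ for all $a\in A$. Letting $a$ run through an approximate identity, we get $uu^*+u^*u=2\cdot1$ in $A^{**}$. Hence $A$ is unital and $u$ is unitary. The unital isometry $\Phi(a)=\Psi(ua)$ preserves $\{a,1,c\}$, so it is a Jordan isomorphism.

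For $m\in M$ put $\Phi_m(a)=\Phi(a)(m)$. By \cite{Herstein}, $\Phi_m$ is multiplicative or anti-multiplicative. It is not both, because $\mathbb M_2$ is not commutative. Put $\chi(m)=1$ in the first case and $\chi(m)=-1$ in the second. Each alternative defines a closed subset of $M$, so $\chi$ is continuous. Since $\Phi_q(a)=\Phi_p(a)^t$, we have $\chi(q)=-\chi(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}, \ref{t:cx}$\Rightarrow$\ref{t:split}]
Let $J$ be an operator on $Z_N$ such that $J^2=-I$ and every $e^{sJ}$, $s\in\R$, is an isometry. As for $X_N$, the extreme points of $B_{Z_N^*}$ are the functionals $z\mapsto\operatorname{Re}(\lambda z(m))$ with $m\in M$ and $|\lambda|=1$. They form circles indexed by $L$, and points of different circles are at norm distance $2$.

The norm-continuous group $(e^{sJ})^*$ permutes the extreme points, so it preserves each circle. It follows that $(Jz)(m)=J_m\,z(m)$, where $J_m$ is a real-linear isometry of $\C$ with $J_m^2=-I$. Thus $J_m$ is multiplication by $\chi(m)i$ for some $\chi(m)\in\{-1,1\}$.

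On the set where a given $z\in Z_N$ does not vanish, we have $\chi=Jz/(iz)$. Hence $\chi$ is continuous. The relation $(Jz)(q)=\overline{(Jz)(p)}$ gives $\chi(q)=-\chi(p)$.
\end{proof}

\part{Complexity of the classes}\label{part2}

The results of Part~\ref{part1} needed here are Proposition~\ref{prop:char} and Theorem~\ref{thm:twist}. Since $\B\subseteq\PP_\infty$, we prove upper bounds in $\PP_\infty$ and lower bounds in $\B$. Upper bounds are in Section~\ref{sec:upper}. Lower bounds are in Sections~\ref{sec:lowerB} and \ref{sec:lowerA}, and Section~\ref{sec:final} puts them together.

Hardness for Borel pointclasses refers to continuous reductions. For analytic sets we use Borel reductions, which give the same notion of completeness \cite{Kechris97}.

\section{Upper bounds}\label{sec:upper}

It is pointed out in \cite{CDKR} that extreme points make the classical characterizations awkward for complexity estimates. The next lemma removes this difficulty for universal quantification over $E_X$.

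\begin{lemma}\label{lem:closed}
Let $v_1,\dots,v_n\in V$ and let $F\subseteq\R^n$ be closed. Then
\[
\big\{\mu\in\PP\colon (f(v_1),\dots,f(v_n))\in F\text{ for every }f\in E_{X_\mu}\big\}
\]
is closed in $\PP$.
\end{lemma}

\begin{proof}
We identify $B_{X_\mu^*}$ with the set of $\Q$-linear maps $f\colon V\to\R$ satisfying $|f|\le\mu$. Write $f(\bar v)=(f(v_1),\dots,f(v_n))$. Let $\mu_k$ belong to the set in question and let $\mu_k\to\mu$. Suppose that $f_0(\bar v)\notin F$ for some $f_0\in E_{X_\mu}$.

By Choquet's lemma, the open slices containing an extreme point of a compact convex set form a neighbourhood base at that point. After a small perturbation of a suitable slice, we obtain $y\in V$ and $c<f_0(y)$ such that
\[
f\in B_{X_\mu^*},\ f(y)\ge c\quad\Longrightarrow\quad f(\bar v)\notin F .
\]
Choose $f_k\in E_{X_{\mu_k}}$ with $f_k(y)=\mu_k(y)$. A subsequence converges pointwise on $V$ to some $f\in B_{X_\mu^*}$. Then $f(y)=\mu(y)>c$, and $f(\bar v)\in F$ because $F$ is closed. This is a contradiction.
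\end{proof}

\begin{prop}\label{prop:upperB}
In $\PP_\infty$, the classes of $C(K)$, $C_\Sigma(K)$, $C_\sigma(K)$ and $G$-spaces are $\bPi^0_3$, and the class of $A(S)$ spaces is $\bSigma^0_4$.
\end{prop}

\begin{proof}
The space $X_\mu$ is closed in the space of bounded functions on $E_{X_\mu}$, and a continuous $\varphi$ is uniformly continuous on bounded sets. So $X_\mu$ is $\varphi$-closed if and only if
\[
\forall\bar v\in V^n\ \forall k\in\N\ \exists u\in V\ \forall f\in E_{X_\mu}\colon\quad
|f(u)-\varphi(f(\bar v))|\le\tfrac1k .
\]
By Lemma~\ref{lem:closed}, this condition is $\bPi^0_3$.

The vectors $a_i$ and $a$ in Proposition~\ref{prop:char}(c), (d) can be taken in $V$: double them and approximate. So these additional conditions are $\bSigma^0_2$. This proves the first assertion.

We claim that $X_\mu$ contains a unitary vector if and only if
\[
\exists a\in V\ \forall k\in\N\ \exists u\in V\ \forall f\in E_{X_\mu}\colon\quad
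|f(a)|\ge1\ \text{ and }\ |f(u)-\sgn f(a)|\le\tfrac1k .
\]
Indeed, if $u_0$ is unitary, take $a$ within distance $1$ of $2u_0$, and take $u$ close to $u_0$. Conversely, the witnesses $u$ for $k=1,2,\dots$ form a Cauchy sequence whose limit is unitary.

The last two inequalities define a closed subset of $\R^2$, so the condition is $\bSigma^0_4$ by Lemma~\ref{lem:closed}. The $L_1$-preduals form a $G_\delta$ set \cite{CDDK2}, and Proposition~\ref{prop:char}(e) finishes the proof.
\end{proof}

\begin{prop}\label{prop:upperA}
All the classes in Theorem~\ref{thm:A} are analytic.
\end{prop}

\begin{proof}
A continuous operation on $X_\mu$ is determined by its values on tuples from $V$. Each value can be coded by a sequence $(v_k)$ in $V$ with $\mu(v_k-v_{k+1})\le2^{-k}$.

Consider the modulus of a Banach lattice or of an $M$-space, the product, involution and unit of a $C^*$-algebra, or a complex structure. In each case the axioms, including the usual continuity estimates, are equalities and inequalities between norms, and they can be tested on $V$. They are thus Borel conditions on $\mu$ and the codes. The corresponding classes are projections of Borel sets.

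Each remaining class is the saturation under isometry of the range of a Borel map into $\PP$.
\begin{itemize}
\item For self-adjoint parts, the parameter is a code of a $C^*$-algebra as above.
\item For $C_0(L)$, it is a compact subset $K$ of the Hilbert cube together with a point $s\in K$, and $L=K\setminus\{s\}$.
\item For $A_0(S)$, it is a compact convex subset $S$ of the Hilbert cube such that $A(S)$ is an infinite-dimensional $L_1$-predual, together with a point of $\ext S$.
\end{itemize}
These parameters form Borel sets, and the relation of linear isometry is analytic.
\end{proof}

\section{Lower bounds for the Borel classes}\label{sec:lowerB}

One family of spaces gives all the lower bounds in Theorem~\ref{thm:B}. For $\xi\in2^{\N\times\N}$, we call the row $i$ \emph{finite} if $\xi(i,n)=1$ for only finitely many $n$.

\begin{prop}\label{prop:lowerB}
There is a continuous map $\nu\colon2^{\N\times\N}\to\B$ such that each $X_{\nu(\xi)}$ is an $L_1$-predual and the following holds.
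\begin{enumerate}[label=(\roman*)]
\item If all rows of $\xi$ are finite, then $X_{\nu(\xi)}$ is a $C(K)$ space.
\item If some row of $\xi$ is infinite, then $X_{\nu(\xi)}$ is not a $G$-space.
\item $X_{\nu(\xi)}$ is an $A(S)$ space if and only if all but finitely many rows of $\xi$ are finite.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Gamma=\N\times\N\times\{0,1,2\}$ and $t_i=2^{-i}\le\frac12$. Let $\hat c\equiv c$ be the space of pairs $(\alpha,\beta)$ of sequences converging to a common limit, with the supremum norm. Define $R_\xi\colon\hat c\to\ell_\infty(\Gamma)$ by letting $z=R_\xi(\alpha,\beta)$ take the values
\[
z(i,n,0)=\alpha_i,\qquad z(i,n,1)=\beta_i,\qquad
z(i,n,2)=\begin{cases}\alpha_i&\text{if }\xi(i,n)=0,\\ (1-t_i)\alpha_i-t_i\beta_i&\text{if }\xi(i,n)=1.\end{cases}
\]
Then $R_\xi$ is an isometry, and it remains one modulo $c_0(\Gamma)$. So
\[
H_\xi=c_0(\Gamma)+R_\xi(\hat c)
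\]
is closed in $\ell_\infty(\Gamma)$, and $H_\xi/c_0(\Gamma)\equiv c$.

Since $c_0(\Gamma)$ is an $M$-ideal in $\ell_\infty(\Gamma)$, it is one in $H_\xi$ \cite[Chapter~I]{HWW}. Hence $H_\xi^*\equiv\ell_1(\Gamma)\oplus_1c^*\equiv\ell_1$, and every evaluation at a point of $\Gamma$ is an extreme functional. By Milman's theorem, $z\in H_\xi$ is unitary if and only if $|z|=1$ on $\Gamma$.

Consider the unit vectors of $c_0(\Gamma)$, together with the images under $R_\xi$ of the unit vectors of $\hat c$ and of the constant $1$. They are linearly independent and have dense span. Enumerated in an order independent of $\xi$, they define $\nu(\xi)\in\B$ with $X_{\nu(\xi)}\equiv H_\xi$.

If $y$ is supported by a finite set $\Gamma_0$ and $z=y+R_\xi(\alpha,\beta)$, then
\[
\|z\|=\max\big\{\|(\alpha,\beta)\|,\ \max_{\Gamma_0}|z|\big\}.
\]
This number depends on only finitely many entries of $\xi$. So $\nu$ is continuous.

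(i) The vector $(R_\xi-R_0)(\alpha,\beta)$ has finite support in each block $\{i\}\times\N\times\{0,1,2\}$, and is bounded there by $2t_i\|(\alpha,\beta)\|$. It therefore lies in $c_0(\Gamma)$. Thus $H_\xi=H_0$, which is a closed unital subalgebra of $\ell_\infty(\Gamma)$.

(ii) Let the row $i$ be infinite. Let $x$ be the image under $R_\xi$ of the element whose only nonzero coordinate is $\alpha_i=1$. Let $y$ be the image of the element whose only nonzero coordinate is $\beta_i=-1$. If $H_\xi$ were $\gamma$-closed, it would contain the function $u=\gamma(x,y)$ on $\Gamma$.

We have $u(i,n,0)=1$ and $u(i,n,1)=-1$ for all $n$. For an element of $H_\xi$, this forces $u(i,n,2)\to1$. But $u(i,n,2)=\gamma(1-t_i,t_i)=1-t_i$ whenever $\xi(i,n)=1$. By Proposition~\ref{prop:char}(a), $H_\xi$ is not a $G$-space.

(iii) Suppose that $y+R_\xi(\alpha,\beta)$ is unitary, where $y\in c_0(\Gamma)$. Then $\alpha_i,\beta_i\in\{-1,1\}$ for all $i$, so $\alpha_i=\beta_i$ for all large $i$. If the row $i$ is infinite, then $|(1-t_i)\alpha_i-t_i\beta_i|=1$, which forces $\alpha_i=-\beta_i$. So only finitely many rows are infinite.

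Conversely, suppose that only finitely many rows are infinite. Put $\alpha_i=1$ for all $i$, and put $\beta_i=-1$ on the infinite rows and $\beta_i=1$ on the others. Then $R_\xi(\alpha,\beta)$ has modulus one, except that it equals $1-2t_i$ at finitely many points of the $i$th block when the row $i$ is finite. Adding an element of $c_0(\Gamma)$ makes it unitary. Now apply Proposition~\ref{prop:char}(e).
\end{proof}

\section{Lower bounds for the analytic classes}\label{sec:lowerA}

Let $\mathrm{Tr}$ be the compact space of nonempty trees on $\N$. The set $\mathrm{IF}$ of trees with an infinite branch is complete analytic \cite[Theorem~27.1]{Kechris}.

Fix nonempty open intervals $I_s$, $s\in\N^{<\N}$, as follows. We take $I_\emptyset=(\frac13,\frac23)$, and for each $s$ the intervals $I_{s^\frown n}$, $n\in\N$, have pairwise disjoint closures contained in $I_s$. For $T\in\mathrm{Tr}$ put
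\[
N(T)=\big([0,1]\times[0,\infty)\big)\setminus\bigcup_{s\in T}I_s\times[0,|s|+1).
\]
This is a closed subset of the strip containing $(0,0)$ and $(1,0)$.

\begin{lemma}\label{lem:tree}
$N(T)$ splits if and only if $T\in\mathrm{IF}$.
\end{lemma}

\begin{proof}
If $b$ is a branch of $T$, pick $x\in\bigcap_nI_{b|n}$. The vertical line through $x$ misses $N(T)$, so the part of $N(T)$ to its left is clopen.

Conversely, let $\chi\colon N(T)\to\{-1,1\}$ be continuous with $\chi(0,0)\neq\chi(1,0)$. Each nonempty vertical section of $N(T)$ is a half-line, so $\chi$ depends only on the first coordinate. The horizontal section of $N(T)$ at height $n=0,1,2,\dots$ is the compact set
\[
D_n=[0,1]\setminus\bigcup\{I_s\colon s\in T,\ |s|=n\}.
\]
The sets $D_n$ increase with $n$, and $\chi$ is continuous on each of them.

Suppose that $a<b$ are points of $D_n$ with $\chi(a)\ne\chi(b)$. Let $a'$ be the last point of $D_n\cap[a,b]$ at which $\chi=\chi(a)$. Let $b'$ be the first point of $D_n\cap[a',b]$ at which $\chi=\chi(b)$. Then $(a',b')$ is a component of $[0,1]\setminus D_n$. So it equals $I_s$ for some $s\in T$ of length $n$, and $\chi$ differs at its endpoints.

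Apply this first to $0,1\in D_0$. Then apply it repeatedly to the endpoints of the interval just found, regarded as points of the next set $D_{n+1}$. We obtain nested intervals $I_{s_n}$ with $s_n\in T$ and $|s_n|=n$. The nodes $s_n$ form a branch.
\end{proof}

\begin{remark}
If $T$ is well-founded but has nodes of every length, then $N(T)$ does not split, although each of its truncations at a finite height does. In this case the obstruction in Theorem~\ref{thm:twist} is not visible on any compact part of $L$.
\end{remark}

\begin{lemma}\label{lem:borel}
Let $\mathcal X_N$ stand for one of $X_N$, $Y_N$, $(Y_N)_\sa$, $Z_N$, or for one of their untwisted versions. There is a Borel map $T\mapsto\mu_T\in\B$ such that $X_{\mu_T}\equiv\mathcal X_{N(T)}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the whole strip. By Tietze's theorem, restriction maps $\mathcal X_\Omega$ onto $\mathcal X_{N(T)}$. Choose a dense sequence $(g_n)$ in $\mathcal X_\Omega$ whose restrictions to $Q_3$ are linearly independent. This can be done inductively, since the restrictions of $\mathcal X_\Omega$ to $Q_3$ form an infinite-dimensional space. For $v\in V$ put
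\[
\mu_T(v)=\max\Big\{\Big\|\sum_nv_ng_n(m)\Big\|\colon m\in M_{N(T)}\cup\{\infty\}\Big\}.
\]
Then $\mu_T\in\B$ and $X_{\mu_T}\equiv\mathcal X_{N(T)}$.

The set of pairs $(T,m)$ with $m\in M_{N(T)}\cup\{\infty\}$ is closed in the compact space $\mathrm{Tr}\times(M_\Omega\cup\{\infty\})$. Hence $T\mapsto\mu_T(v)$ is upper semicontinuous for each $v$.
\end{proof}

\section{Proofs of the main theorems and further applications}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The classes are analytic by Proposition~\ref{prop:upperA}. By Lemma~\ref{lem:tree} and Theorem~\ref{thm:twist}, the maps from Lemma~\ref{lem:borel} reduce $\mathrm{IF}$ to each of them.

For \ref{A:lat} and \ref{A:c0} we use $X_{N(T)}$, noting that the $M$-spaces lie between the $C_0(L)$ spaces and the Banach lattices. For \ref{A:cstar} we use $Y_{N(T)}$ and its self-adjoint part, noting that $Y^\circ_{N(T)}$ is unital. For \ref{A:cx} we use $Z_{N(T)}$.
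\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bounds are in Proposition~\ref{prop:upperB}. The set of $\xi$ all of whose rows are finite is $\bPi^0_3$-complete. The set of $\xi$ with only finitely many infinite rows is $\bSigma^0_4$-complete. For both facts see \cite[Section~23.A]{Kechris} and \cite[Part~II]{CDKR}.

By Proposition~\ref{prop:lowerB}, the map $\nu$ reduces the first set to every class lying between the $C(K)$ spaces and the $G$-spaces. It reduces the second set to the class of $A(S)$ spaces.
\end{proof}

Comparing a twisted space with its untwisted version gives a concrete form of Theorem~\ref{thm:A}.

\begin{cor}\label{cor:indist}
Let $(\mathcal D_n)$ be a sequence of Borel classes of separable Banach spaces, each invariant under isometries.
\begin{enumerate}[label=(\roman*)]
\item In the real case, there are a space $C_0(L)$ and an $L_1$-predual $X$ which belong to exactly the same classes $\mathcal D_n$, although $X$ is not isometric to any Banach lattice.
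\item In the complex case, there are a unital $C^*$-algebra and a space $Y$ which belong to exactly the same classes $\mathcal D_n$, although $Y$ is not isometric to any $C^*$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Consider the set of trees $T$ such that $X_{N(T)}$ and $X^\circ_{N(T)}$ belong to the same classes $\mathcal D_n$. It is Borel by Lemma~\ref{lem:borel}, and it contains $\mathrm{IF}$ by Lemma~\ref{lem:tree} and Theorem~\ref{thm:twist}. Since $\mathrm{IF}$ is not Borel, this set contains a well-founded tree $T$. For that tree, $X_{N(T)}$ is not isometric to a Banach lattice. The proof of (ii) is the same, with $Y_{N(T)}$.
\end{proof}

In \cite{AHS}, the state spaces of unital $C^*$-algebras are singled out among those of JB-algebras by a condition on small faces together with global orientability. No Borel condition can do the same.

\begin{cor}\label{cor:states}
There is no Borel set of compact convex subsets of $[-1,1]^\N$ which, among the state spaces of unital JB-algebras, contains exactly those affinely homeomorphic to the state space of a unital $C^*$-algebra.
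\end{cor}

\begin{proof}
Let $(g_n)$ be dense in the unit ball of $(Y_\Omega)_\sa$. Let $S_T$ be the image of the state space of the JB-algebra $(Y_{N(T)})_\sa$ under the map $\phi\mapsto(\phi(g_n))_n$. Then $A(S_T)\equiv(Y_{N(T)})_\sa$.

The support function of $S_T$ at $v\in V$ is the largest eigenvalue of $\sum_nv_ng_n(m)$, maximized over $m\in M_{N(T)}\cup\{\infty\}$. As in Lemma~\ref{lem:borel}, it is upper semicontinuous in $T$. So $T\mapsto S_T$ is Borel.

If $S_T$ is affinely homeomorphic to the state space of a unital $C^*$-algebra $A$, then $(Y_{N(T)})_\sa\equiv A_\sa$, and therefore $T\in\mathrm{IF}$. If $T\in\mathrm{IF}$, the untwisting isometry is unital, so it identifies $S_T$ with the state space of $Y^\circ_{N(T)}$. A Borel set as in the statement would thus make $\mathrm{IF}$ Borel.
\end{proof}

Our obstruction uses the supremum norm in an essential way. We do not know whether there is a counterpart for the following class.

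\begin{ques}
Is the class of separable Banach spaces isometric to a Lipschitz-free space Borel?
\end{ques}

\end{document}
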